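\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newenvironment{again}[1]
 {\par\medskip\noindent\textbf{Theorem #1 (restated).}\ \itshape}
 {\par\medskip}

\title{A Short Proof of the Characterization of Incentive Compatible Two Player Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Maya and Nisan determined the incentive-compatible, non-wasteful mechanisms for two players who desire opposite ends of a cake. They transferred the result to arbitrary desired sets by two reductions, and derived a tight bound on social welfare. We give short proofs of these theorems at full strength. One chain of three inequalities bounds each player's piece from above, and the two bounds add up to the amount that must be allocated. This proves the characterization and one of the reductions. A second chain proves the other reduction.
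\end{abstract}

\section{Introduction}

People who share a resource rarely want the same parts of it. Cake cutting is the standard abstraction of this situation: the resource is the interval $[0,1]$, each player values its subsets in his own way, and a division is sought that is fair or efficient (see \cite{BT96}). When valuations are private, one also wants the division rule to be \emph{incentive-compatible}, so that no player profits from a false report.

Chen, Lai, Parkes and Procaccia \cite{CLPP13} found such a rule, which is also envy-free and Pareto-efficient, for players who value a desired set uniformly and care for nothing else. Later work strengthened its incentive guarantee \cite{AY14}, and gave a two-player mechanism that never discards cake \cite{BHS20}. For richer valuations there are impossibility results \cite{BST23,BK26}.

Maya and Nisan \cite{MN12} asked what incentive compatibility permits for two players with uniform valuations when fairness is not required. In their \emph{general model}, the players report sets $A,B\subseteq[0,1]$ and receive disjoint pieces $C,D$. A mechanism is \emph{non-wasteful} if it allocates exactly the desired cake, and only to players who desire it. In their \emph{aligned model}, the demands are $[0,a]$ and $[1-b,1]$, and the pieces are $[0,c]$ and $[1-d,1]$. Their main theorem says that a single number then determines the mechanism. For $\theta\in[0,1]$, let $f_\theta=(c_\theta,d_\theta)$ be given by
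\[
c_\theta(a,b)=\min\{a,\max\{1-b,\theta\}\},\qquad
d_\theta(a,b)=\min\{b,\max\{1-a,1-\theta\}\}.
\]

\begin{theorem}[Characterization \cite{MN12}]\label{thm:char}
The deterministic mechanisms of the aligned model that are non-wasteful and incentive-compatible are exactly the mechanisms $f_\theta$, $0\le\theta\le1$.
\end{theorem}

Their second theorem shows that the two models allow the same worst-case performance, for any criterion that depends only on relative lengths.

\begin{theorem}[Reductions \cite{MN12}]\label{thm:red}
Among deterministic, non-wasteful, incentive-compatible mechanisms, the following hold.
\begin{enumerate}
\item For each aligned mechanism $(c,d)$ there is a general mechanism $(C,D)$ such that, whenever $u=|A\cup B|>0$,
\[
|C(A,B)|=u\cdot c(|A|/u,|B|/u),\qquad |D(A,B)|=u\cdot d(|A|/u,|B|/u).
\]
\item For each general mechanism $(C,D)$ there is an aligned mechanism $(c,d)$ with the following property. All $a,b\in[0,1]$ are the lengths of some demands $A,B$ that satisfy $|C(A,B)|=c(a,b)$ and $|D(A,B)|=d(a,b)$, and that cover $[0,1]$ if $a+b\ge1$.
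\end{enumerate}
\end{theorem}

Their third theorem gives the cost in welfare. Put $\rho=(8-4\sqrt3)^{-1}\approx0.93$.

\begin{theorem}[Price of Truthfulness \cite{MN12}]\label{thm:pot}
No incentive-compatible mechanism of the general model, even a randomized or wasteful one, guarantees more than a fraction $\rho$ of the optimal social welfare. A deterministic non-wasteful one guarantees exactly $\rho$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:char} that we know is the original one. It shows that $c(\cdot,b)$ is monotone and Lipschitz, takes its maximum and its least maximizer, determines its shape, and then solves for the maximum as a function of $b$. We need none of these steps. With $\theta=c(1,1)$, the definitions give
\[
c(a,b)\le c(1,b)\le 1-d(1,b)\le 1-\min\{b,d(1,1)\}=\max\{1-b,\theta\}.
\]
So neither player gets more than under $f_\theta$. Since nothing is wasted, neither gets less.

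The same chain proves part 2 of Theorem~\ref{thm:red}. It replaces a case analysis in which the second demand is chosen after observing the mechanism's response to the first. For part 1, the original proof splits a false report into four kinds of error and removes them in turn; we bound the gain from any false report in one line.

Several ingredients are taken from \cite{MN12}: the mechanisms themselves, reading $\theta$ off the input where both players demand everything, and comparing a report with the full demand. The upper bound in Theorem~\ref{thm:pot} already has a short proof there, which we reproduce for completeness. The intuition that a false demand is paid for in unwanted cake appears both there and in \cite{BHS20}. Median rules such as $f_\theta$ are also classical in voting and allotment with single-peaked preferences \cite{Mou80,Spr91,BJN97}. No result from any of these papers is assumed below.

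Section 2 fixes the definitions. Section 3 proves the characterization and computes the welfare of $f_{1/2}$. Section 4 contains the two reductions, and Section 5 the welfare bound.

\section{Models}

\subsection{The General Model}

Write $X=[0,1]$. All sets are measurable subsets of $X$, and $|\cdot|$ is Lebesgue measure. Player I desires a set $A$ and values a piece $S$ at $|A\cap S|/|A|$. Player II desires $B$ and values $S$ at $|B\cap S|/|B|$.

\begin{definition}
A \emph{mechanism} $F$ maps demands $A,B$ to disjoint pieces $C(A,B)$ and $D(A,B)$. It is \emph{incentive-compatible} if, for all $A,A',B,B'$,
\[
|A\cap C(A,B)|\ge|A\cap C(A',B)|,\qquad |B\cap D(A,B)|\ge|B\cap D(A,B')|.
\]
It is \emph{non-wasteful} if always $C\subseteq A$, $D\subseteq B$ and $C\cup D=A\cup B$.
\end{definition}

We have cancelled the normalizing factors, so demands of length zero may be allowed or excluded without affecting the proofs.

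For $0\le s\le|S|$, let $S^{[s]}$ be the \emph{leftmost part} of $S$ of length $s$. This is $S\cap[0,x]$ for the largest $x\in[0,1]$ with $|S\cap[0,x]|=s$; such an $x$ exists by continuity. These sets increase with $s$, and $S^{[|S|]}=S$.

\subsection{The Aligned Model}

Here the demands are $[0,a]$ and $[1-b,1]$, with $a,b\in[0,1]$. A mechanism $f=(c,d)$ returns $[0,c(a,b)]$ and $[1-d(a,b),1]$, where $c+d\le1$; a shared endpoint is ignored. Incentive compatibility now reads
\[
\min\{a,c(a,b)\}\ge\min\{a,c(a',b)\},\qquad
\min\{b,d(a,b)\}\ge\min\{b,d(a,b')\},
\]
and non-wastefulness reads
\begin{equation}\label{eq:nw}
c(a,b)\le a,\qquad d(a,b)\le b,\qquad c(a,b)+d(a,b)=\min\{1,a+b\}.
\end{equation}

\subsection{Social Welfare}

For demands of positive length, the \emph{social welfare} of an allocation is the sum of the two players' values. The \emph{competitive ratio} of a mechanism is the infimum, over such demands, of its welfare divided by the optimal welfare.

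Contested cake is worth more to the player with the shorter demand, so it is optimal to satisfy him fully and give the rest of $A\cup B$ to the other player. If $a=|A|/|A\cup B|$ and $b=|B|/|A\cup B|$ satisfy $a\ge b$, the optimum is therefore
\begin{equation}\label{eq:opt}
1+\frac{1-b}{a}.
\end{equation}

\subsection{Randomized Mechanisms}

A randomized mechanism returns a random pair of disjoint pieces. Incentive compatibility and welfare then refer to expected values. This includes every lottery over deterministic incentive-compatible mechanisms. Randomization appears only in Section 5.

\section{The Aligned Model}

\subsection{The Characterization}

\begin{again}{\ref{thm:char}}
An aligned mechanism is non-wasteful and incentive-compatible if and only if it is $f_\theta$ for some $\theta\in[0,1]$.
\end{again}

\begin{proof}
We first check $f_\theta$. Clearly $c_\theta\le a$ and $d_\theta\le b$, with equality in both if $a+b\le1$. If $a+b>1$, then $c_\theta$ and $1-d_\theta=\max\{1-b,\min\{a,\theta\}\}$ both equal the point of $[1-b,a]$ nearest to $\theta$. Thus \eqref{eq:nw} holds. Player I can use at most length $a$, no report brings him more than $\max\{1-b,\theta\}$, and the truth brings him the smaller of these two numbers. Player II is symmetric, so $f_\theta$ is incentive-compatible.

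Conversely, let $(c,d)$ be non-wasteful and incentive-compatible. Put $\theta=c(1,1)$, so that $d(1,1)=1-\theta$. For all $a,b$,
\begin{equation}\label{eq:chain}
c(a,b)\le c(1,b)\le 1-d(1,b)\le 1-\min\{b,d(1,1)\}=\max\{1-b,\theta\}.
\end{equation}
The first inequality holds because player I, with true demand $1$, could report $a$. The second holds because the pieces do not overlap. The third holds because player II, with true demand $b$, could report $1$.

Together with $c\le a$, this gives $c\le c_\theta$. Exchanging the players gives $d\le d_\theta$. But $c+d=\min\{1,a+b\}=c_\theta+d_\theta$, so $c=c_\theta$ and $d=d_\theta$.
\qed
\end{proof}

\begin{remark}
The chain \eqref{eq:chain} uses non-wastefulness only at the input $(1,1)$. Hence an incentive-compatible aligned mechanism that allocates the whole cake on this one input never gives either player more value than $f_{c(1,1)}$ does, whatever it discards elsewhere.
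\end{remark}

\subsection{The Welfare of $f_{1/2}$}

\begin{theorem}[\cite{MN12}]\label{thm:half}
The competitive ratio of $f_{1/2}$ is $\rho$.
\end{theorem}

\begin{proof}
If $a+b\le1$, both players are fully satisfied. So let $a+b>1$ and, by symmetry, $a\ge b$. If $b\le\frac12$, player II is fully satisfied and the allocation is optimal. Otherwise each player gets length $\frac12$, and by \eqref{eq:opt} the ratio is
\[
\frac{\frac1{2a}+\frac1{2b}}{1+\frac{1-b}{a}}
=\frac1{2b}\left(1+\frac{2b-1}{a+1-b}\right)
\ge\frac{1+b}{2b(2-b)},
\]
with equality at $a=1$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\frac{2b(2-b)}{1+b}=8-2\left(1+b+\frac3{1+b}\right)\le8-4\sqrt3,
\end{equation}
with equality at $b=\sqrt3-1>\frac12$.
\qed
\end{proof}

\section{Reductions}

\subsection{From the Aligned Model to the General Model}

By Theorem~\ref{thm:char}, part 1 of Theorem~\ref{thm:red} amounts to the following.

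\begin{proposition}\label{prop:up}
For each $\theta\in[0,1]$ there is a non-wasteful, incentive-compatible general mechanism $F_\theta$ whose pieces have lengths $u\,c_\theta(a,b)$ and $u\,d_\theta(a,b)$ whenever $u=|A\cup B|>0$, where $a=|A|/u$ and $b=|B|/u$.
\end{proposition}

\begin{proof}
Define
\[
M(A,B)=\max\{|A\setminus B|,\ \theta|A\cup B|\},\qquad \ell=\min\{|A|,M(A,B)\}.
\]
Since $|A\setminus B|\le\ell\le|A|$, we can give player I the set $A\setminus B$ together with the leftmost part of $A\cap B$ of length $\ell-|A\setminus B|$. Player II gets the rest of $A\cup B$. This is non-wasteful. For $u>0$ we have $|A\setminus B|=u(1-b)$, so $|C|=\ell=u\,c_\theta(a,b)$. As $a+b\ge1$, we also have $|D|=u-\ell=u\,d_\theta(a,b)$.

Suppose that player I desires $A$ and reports $A'$. Let $J=A'\setminus(A\cup B)$. The sets $A'\setminus B$ and $A'\cup B$ are contained in $(A\setminus B)\cup J$ and $(A\cup B)\cup J$ respectively, so $M(A',B)\le M(A,B)+|J|$. On the other hand, he receives all of $J$, since he alone demands it, and it is worthless to him. Hence
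\[
|A\cap C(A',B)|\le|C(A',B)|-|J|\le M(A',B)-|J|\le M(A,B).
\]
The left side is also at most $|A|$. It is therefore at most $\ell$, the desired length he gets by telling the truth. This argument used only non-wastefulness and the length of the piece, so it applies to player II with $1-\theta$ in place of $\theta$.
\qed
\end{proof}

\subsection{From the General Model to the Aligned Model}

The idea is to order the cake so that the piece player I gets on input $(X,X)$ comes first. On demands that are aligned in this order, the proof of Theorem~\ref{thm:char} applies again, although the pieces need not be aligned. Since $f_\theta$ is non-wasteful and incentive-compatible, the next statement gives part 2 of Theorem~\ref{thm:red}.

\begin{proposition}\label{prop:down}
Let $F=(C,D)$ be a non-wasteful, incentive-compatible general mechanism, and let $\theta=|C(X,X)|$. For all $a,b\in[0,1]$ there are demands $A,B$ of lengths $a,b$, with $A\cup B=X$ if $a+b\ge1$, on which the pieces have lengths $c_\theta(a,b)$ and $d_\theta(a,b)$.
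\end{proposition}

\begin{proof}
Write $F(X,X)=(K,L)$, a partition of $X$. Let $P_t=K^{[t]}$ for $0\le t\le\theta$, and $P_t=K\cup L^{[t-\theta]}$ for $\theta<t\le1$. These sets increase with $t$, and satisfy $|P_t|=t$ and $P_\theta=K$. Take
\[
A=P_a,\qquad B=X\setminus P_{1-b}.
\]
They cover $X$ if $a+b\ge1$, and are disjoint otherwise. Moreover, $|A\cap K|=\min\{a,\theta\}$ and $|B\cap L|=\min\{b,1-\theta\}$. For the same three reasons as in \eqref{eq:chain},
\[
|C(A,B)|\le|C(X,B)|\le1-|D(X,B)|\le1-|B\cap L|=\max\{1-b,\theta\}.
\]
Since $C(A,B)\subseteq A$, we get $|C(A,B)|\le c_\theta(a,b)$. Symmetrically, $|D(A,B)|\le d_\theta(a,b)$. The two lengths sum to $|A\cup B|=\min\{1,a+b\}$, as do the two bounds, so both inequalities are equalities.
\qed
\end{proof}

\section{The Price of Truthfulness}

\begin{again}{\ref{thm:pot}}
Every incentive-compatible general mechanism, possibly randomized or wasteful, has competitive ratio at most $\rho$. The mechanism $F_{1/2}$ has competitive ratio $\rho$.
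\end{again}

\begin{proof}
For the upper bound we follow \cite{MN12}. On input $(X,X)$, one of the players, say II, receives expected length at most $\frac12$. Let $b=\sqrt3-1$, $B=[1-b,1]$ and $p=\mathbb{E}|D(X,B)|$. Player II with true demand $X$ could report $B$, so $p\le\frac12$. The expected welfare on input $(X,B)$ is thus at most
\[
1-p+\frac pb\le\frac{1+b}{2b}.
\]
The optimum is $2-b$ by \eqref{eq:opt}. By the equality case of \eqref{eq:amgm}, the ratio is at most $\rho$.

Now consider $F_{1/2}$ on demands $A,B$, and put $a=|A|/|A\cup B|$ and $b=|B|/|A\cup B|$. By Proposition~\ref{prop:up}, the players' values equal those under $f_{1/2}$ on input $(a,b)$. By \eqref{eq:opt}, the two inputs also have the same optimum. Theorem~\ref{thm:half} therefore shows that the ratio is at least $\rho$.
\qed
\end{proof}

\begin{thebibliography}{10}

\bibitem{AY14}
H. Aziz and C. Ye.
Cake cutting algorithms for piecewise constant and piecewise uniform valuations.
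In \emph{WINE}, 2014. arXiv:1307.2908.

\bibitem{BJN97}
S. Barber\`a, M.~O. Jackson, and A. Neme.
Strategy-proof allotment rules.
\emph{Games and Economic Behavior}, 18:1--21, 1997.

\bibitem{BHS20}
X. Bei, G. Huzhang, and W. Suksompong.
Truthful fair division without free disposal.
\emph{Social Choice and Welfare}, 55, 2020. arXiv:1804.06923.

\bibitem{BK26}
M. Bhattacharya and O. Khare.
Envy-free, efficient and strategy-proof division of a heterogeneous good between two agents.
arXiv:2606.06059, 2026.

\bibitem{BT96}
S.~J. Brams and A.~D. Taylor.
\emph{Fair Division: From Cake-Cutting to Dispute Resolution}.
Cambridge University Press, 1996.

\bibitem{BST23}
X. Bu, J. Song, and B. Tao.
On existence of truthful fair cake cutting mechanisms.
\emph{Artificial Intelligence}, 319, 2023. arXiv:2104.07387.

\bibitem{CLPP13}
Y. Chen, J.~K. Lai, D.~C. Parkes, and A.~D. Procaccia.
Truth, justice, and cake cutting.
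\emph{Games and Economic Behavior}, 77:284--297, 2013.

\bibitem{MN12}
A. Maya and N. Nisan.
Incentive compatible two player cake cutting.
In \emph{WINE}, 2012. arXiv:1210.0155.

\bibitem{Mou80}
H. Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35:437--455, 1980.

\bibitem{Spr91}
Y. Sprumont.
The division problem with single-peaked preferences: A characterization of the uniform allocation rule.
\emph{Econometrica}, 59:509--519, 1991.

\end{thebibliography}
\end{document}
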